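# Smooth Model Reduction and Its Exact Rate Near Hybrid Periodic Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when, and how fast, a hybrid dynamical system collapses onto a smaller one near a periodic orbit with isolated transitions. Superexponential contraction to a subsystem of the expected dimension occurs if and only if one singular value of the iterated Poincaré map decays superexponentially on the local maximal invariant set. In that case the subsystem can be chosen $C^\infty$ and exactly invariant, and a $C^\infty$ submersion carries all nearby executions onto the orbits of a flow. The criterion holds for every hyperbolic orbit and every asymptotically stable orbit, whereas every singular nonhyperbolic linearization admits a counterexample. Near an exponentially stable orbit the worst-case distance to the subsystem after $n$ cycles is $\exp(-(\kappa+o(1))n^2)$, and we compute $\kappa\in(0,\infty]$ from Taylor series. For analytic systems, $\kappa=\infty$ forces doubly exponential contraction.

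## I. Introduction

Impacts and switches destroy information. A foot that lands plastically forgets its velocity, and a deadbeat controller forgets the error it has cancelled. The Poincaré map of a periodic orbit in a hybrid model is therefore often singular [2], and one expects the nearby motion to be governed by a smooth system of smaller dimension.

Burden, Revzen and Sastry [1] made this precise in two cases. Let $r$ be the number of nonzero Floquet multipliers. If a suitable iterate of the Poincaré map has constant rank, their Theorem 1 gives an invariant subsystem of dimension $r+1$ that is reached in finite time. If the orbit is exponentially stable, their Theorem 2 asserts superexponential contraction to a $C^1$ subsystem, which becomes invariant after the reset map is modified. Their Theorem 3 glues either subsystem into a flow. Later work on smooth models of hybrid limit cycles [3] takes the resets to be diffeomorphisms.

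General invariant manifold theory [4], [5], including recent versions for noninvertible dynamics [6], [7], also applies to the Poincaré map. It yields a $C^k$ invariant manifold and foliation for each finite $k$, with exponential contraction, on a neighborhood that shrinks as $k$ grows. As with center manifolds [8], [9], this leaves open the case $k=\infty$. It also does not identify the true rate of contraction.

Theorem 1 of Section III-B is the hybrid form of the $C^k$ theory, and its content for the Poincaré map is essentially known. The remaining theorems are, to our knowledge, new. Our main result, Theorem 2 of Section III-C, replaces both hypotheses of [1] by a condition that is necessary and sufficient for superexponential contraction, and shows that this condition gives an exactly invariant $C^\infty$ reduction. Theorem 3 shows that the condition cannot be dropped. In Section III-D, Theorem 4 gives the best rate that the linearization of a hyperbolic orbit guarantees, and Theorem 5 gives the exact exponent of each exponentially stable orbit. Section IV applies these results to deadbeat control and Floquet coordinates.

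Several techniques are borrowed. Graph transforms with cutoffs appear in [10]; ours shrink at every step, and we obtain convergence by interpolation as in [11]. Theorem 3 adapts the resonances of van Strien [8]. The exponent in Theorem 5 is a Newton polygon slope of the kind familiar from $q$-difference equations [12]. Valuations were used to compute attraction rates at superattracting points in [13].

## II. Preliminaries

*Smooth* means $C^\infty$, and a germ is *flat* if its Taylor series vanishes. The uniform $C^j$ norm is $\|\cdot\|_j$, and $s_j$ denotes the $j$-th largest singular value. The letters $C,c$ denote positive constants independent of $n$. A sequence $\omega_n\ge0$ is *superexponentially small* if $\omega_n^{1/n}\to0$. For a map $f$ and a matrix-valued function $B$ we write
$$B^{(n)}(z)=B(f^{n-1}z)\cdots B(fz)B(z).$$

Let $P$ be a map with fixed point $\xi$, and let $V$ be a compact neighborhood of $\xi$. A *segment* in $V$ is a sequence $x_0,\dots,x_n\in V$ with $x_{i+1}=P(x_i)$. The set of points lying on two-sided orbits contained in $V$ is denoted $K(V)$. We call $\xi$ *locally maximal* if $K(V)=\{\xi\}$ for some $V$.

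A submanifold $S\ni\xi$ is *locally invariant* if $P(S\cap V)\subset S$ for some $V$. It *attracts superexponentially* if, for some $V$, the sequence
$$\delta_n(S,V)=\sup\{\operatorname{dist}(x_n,S): x_0,\dots,x_n\text{ is a segment in }V\}$$
is superexponentially small.

## III. Hybrid Dynamical Systems

### A. Hybrid Periodic Orbits and Poincaré Maps

We use the framework of [1]. In a hybrid dynamical system $H=(D,F,G,R)$, the domain $D=\coprod D_j$ is a finite disjoint union of smooth manifolds with boundary, $F$ is a smooth vector field, the guard $G$ is open in $\partial D$, and the reset $R:G\to D$ is smooth. An *execution* follows $F$ until it reaches $G$ and then jumps by $R$. Fix a periodic execution $\gamma$. We make the assumptions under which [1] constructs Poincaré maps.

**Assumption 1.** $F$ points outward on $G$. In one period $\gamma$ undergoes finitely many transitions, at distinct times, from exit points $\xi_1,\dots,\xi_J\in G$. For $x\in G$ near $\xi_{j-1}$, the execution from $R(x)$ follows $F$ alongside $\gamma$ until it reaches $G$ near $\xi_j$ (indices modulo $J$).

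Let $\Sigma$ be a neighborhood of $\xi=\xi_J$ in $G$. The Poincaré map $P$ and the return time $T$ are smooth near $\xi$. In suitable coordinates
$$DP(\xi)=A\oplus N\quad\text{on }\mathbb R^r\times\mathbb R^d,$$
with $A$ invertible and $N$ nilpotent. We assume $d\ge1$, since otherwise there is nothing to reduce, and let $\nu$ be the least integer with $N^\nu=0$. With $m=\min_j\dim D_j$, taken over the domains that $\gamma$ visits, we have $\operatorname{rank}DP\le m-1$ [1, Proposition 1]. The orbit is *hyperbolic* if $A$ has no eigenvalue of modulus one.

Every smooth germ fixing $0$ is such a Poincaré map: take $D=[0,1]\times\mathbb R^{r+d}$, $F=\partial/\partial s$ and $R(1,x)=(0,P(x))$. We therefore give examples as maps.

### B. Invariant Reduction

With finite smoothness, reduction requires no further hypothesis.

**Theorem 1 (Invariant Reduction).** *Let $1\le k<\infty$.*

1. *There is a $C^k$ chart $(z,\zeta)\in\mathbb R^r\times\mathbb R^d$ on $\Sigma$, centered at $\xi$, in which*
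$$P(z,\zeta)=(f(z),g(z,\zeta)),\qquad g(z,0)=0,\qquad DP(0)=A\oplus N.\tag{1}$$
2. *The executions from $S=\{\zeta=0\}$ sweep out an $(r+1)$-dimensional $C^k$ hybrid submanifold $M\supset\gamma$. There is a neighborhood $W$ of $\gamma$ such that every execution in $W$ that starts in $M$ stays in $M$.*
3. *There are a $C^k$ flow $\tilde\phi$ on an $(r+1)$-manifold $\widetilde M$ and a $C^k$ submersion $\Pi:W\to\widetilde M$ such that $\Pi(x(t))=\tilde\phi_t(\Pi(x(0)))$ for every execution in $W$. On $M\cap W$, the map $\Pi$ is an immersion that identifies only the pairs $x,R(x)$.*

*Proof.* We obtain the chart in step (i), construct $M$ in (ii), and construct $\Pi$ in (iii).

(i) Lemma 3 of Appendix A provides the chart, with $f$ a diffeomorphism of $\mathbb R^r$. Write $\pi(z,\zeta)=z$, and extend the germ $T(z,0)$ to a $C^k$ function $T_0$ on $\mathbb R^r$ lying between two positive constants. The lemma also provides a $C^k$ function $\beta$ such that, near $\xi$,
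$$\beta|_S=0,\qquad \beta-\beta\circ P=T-T_0\circ\pi.\tag{2}$$

(ii) Two arcs of $\gamma$ that meet have the same exit point, so the $J$ arcs are disjoint. Extend $F$ slightly past $\partial D$ and let $\phi$ be its flow. By transversality, the maps $(t,x)\mapsto\phi(-t,x)$, with $t\ge0$ and $x\in G$ near $\xi_j$, parametrize disjoint flow boxes around the arcs.

For $x\in\Sigma$ let $\rho_j(x)$ be the $j$-th exit point of the execution from $R(x)$, and let $\sigma_j(x)$ be the duration of its $j$-th arc. The map $P|_S$ is an immersion and factors through each $\rho_j$. After shrinking $S$, each $\rho_j|_S$ is therefore an embedding, and
$$M_j=\{\phi(-t,\rho_j(x)):x\in S,\ 0\le t\le\sigma_j(x)\}$$
is a $C^k$ submanifold with boundary. Put $M=\coprod M_j$. An execution that starts in $M$ remains there until it reaches $P(S)$. If $W$ is thin, that point lies in $S$, and the execution remains in $M$ for another cycle.

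(iii) Let $\widetilde M$ be the quotient of $\mathbb R^r\times\mathbb R$ by the free and proper $\mathbb Z$-action generated by $(z,s)\mapsto(f(z),s-T_0(z))$, and let $\tilde\phi_t[z,s]=[z,s+t]$. For $w$ in the flow boxes let $\alpha(w)$ be the first arrival point on $\Sigma$ and $\tau(w)\ge0$ the time needed to reach it. Both are smooth. Define
$$\Pi(w)=[\pi(\alpha(w)),\,-\tau(w)-\beta(\alpha(w))].$$
Between visits to $\Sigma$, the point $\alpha$ is constant and $\tau$ decreases at unit rate. For $x\in\Sigma$, equation (2) gives
$$\Pi(Rx)=[f(\pi x),-T(x)-\beta(Px)]=[\pi x,-\beta(x)]=\Pi(x).$$
Hence $\Pi$ sends executions to orbits of $\tilde\phi$.

The point reached from $R(z,0)$ after time $s\in[0,T_0(z)]$ is sent to $[z,s]$. This proves the claim about $\Pi|_M$. It also shows that $\Pi$ has rank $r+1$ along $\gamma$, hence on $W$ when $W$ is thin. ∎

The flow over one cycle is Lipschitz. Thus the distance from an execution to $M$, during the cycle that begins at $(z,\zeta)$, is at most $C|\zeta|$, and it suffices to measure contraction on $\Sigma$.

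### C. Smooth Reduction

One condition characterizes superexponential contraction and also yields infinite smoothness.

**Theorem 2 (Smooth Reduction).** *The following are equivalent.*

- *(a) For some compact neighborhood $V$ of $\xi$, the sequence $\sup_{x\in K(V)}s_{r+1}(DP^n(x))$ is superexponentially small.*
- *(b) Some $r$-dimensional $C^1$ submanifold of $\Sigma$ through $\xi$, not necessarily invariant, attracts superexponentially.*
- *(c) Theorem 1 holds with $k=\infty$, and there is a superexponentially small sequence $\omega_n$ such that all segments $(z_i,\zeta_i)$ in a fixed neighborhood of $\xi$ satisfy*
$$|\zeta_n|\le\omega_n|\zeta_0|.\tag{3}$$

*Proof.* Under (a), Lemma 3 gives a smooth chart, a smooth $\beta$, and (3). The proof of Theorem 1 then gives (c). Clearly (c) implies (b).

Assume (b) for a submanifold $S'$. On a small closed ball $V$ about $\xi$, write $S'$ as the zero set of a $C^1$ submersion $\psi$ to $\mathbb R^d$, so that $|\psi|\le C\operatorname{dist}(\cdot,S')$. Let $\Lambda\ge2$ bound $\|DP\|$ on $V$. Then $\|D^2P^n\|\le C\Lambda^{2n}$ along segments in $V$.

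Suppose (a) fails for a smaller concentric ball $V'$. Then there is $\theta\in(0,1)$ such that, for infinitely many $n$, some $x\in K(V')$ has $s_{r+1}(DP^n(x))\ge\theta^n$. The kernel of $D\psi(P^nx)$ has dimension $r$. Hence there is a unit vector $u$ orthogonal to it with $u=DP^n(x)w$ and $|w|\le\theta^{-n}$.

Put $t=(\theta/2\Lambda)^{2n}$. For large $n$, the first $n$ iterates of the interval from $x$ to $x+tw$ stay in $V$, and
$$P^n(x+tw)=P^n(x)+tu+O(4^{-n}t).$$
The values of $\psi$ at $P^n(x+tw)$ and $P^n(x)$ therefore differ by at least $ct$. So $\delta_n(S',V)\ge c(\theta/2\Lambda)^{2n}$ infinitely often, contradicting (b). ∎

**Corollary 1.** *Conclusion (c) holds whenever $\xi$ is locally maximal. In particular it holds for every hyperbolic orbit and every asymptotically stable orbit.*

*Proof.* We have $s_{r+1}(DP^n(\xi))=0$ for $n\ge\nu$. Hyperbolic fixed points are locally maximal, by (4) below. So are asymptotically stable ones, since they attract a compact neighborhood uniformly. ∎

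The finite-time reduction of [1] is another special case. For analytic systems its hypothesis turns out to be necessary.

**Corollary 2.** *$P^q$ maps a neighborhood of $\xi$ into an $r$-dimensional submanifold if and only if $\operatorname{rank}DP^q=r$ near $\xi$. In that case (c) holds with $\zeta_q=0$. If $P$ is analytic and this happens for some $q$, then it happens for $q=m$.*

*Proof.* The rank is always at least $r$ near $\xi$, which gives necessity. If the rank equals $r$, then (a) holds. In the chart (1) the second component of $P^q$ then has zero $\zeta$-derivative, so it vanishes.

Let $P$ be analytic, and let $r_i$ be the maximal rank of $DP^i$ near $\xi$, which is attained on an open dense set. Suppose $r_{i+1}=r_i=s$, and choose $x$ near $\xi$ with $\operatorname{rank}DP^{i+1}(x)=s$. Then $P^i$ maps a neighborhood $O$ of $P(x)$ onto an $s$-manifold $Z$. Near $x$, the map $P^{i+1}$ is a submersion onto an open set $Z'\subset Z$. Choose $y\in O$ with $P^i(y)\in Z'$ and $\operatorname{rank}DP^{i+1}(y)=s$. Then $P|_Z$ is an immersion at $P^i(y)$, so $r_{i+2}=s$.

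Since $r_1\le m-1$, the nonincreasing sequence $r_i$ is constant from $i=m$ on. Hence $r_m=r$. ∎

Condition (a) can fail, as it does for $P(z,\zeta)=(z,z\zeta)$. The next theorem shows that hyperbolicity is exactly the condition on the linearization that guarantees smooth reduction.

**Theorem 3 (Obstruction).** *Let $A$ be invertible with an eigenvalue of modulus one, and let $N$ be nilpotent. There is a smooth germ $P$ with $DP(0)=A\oplus N$ such that:*

1. *no smooth locally invariant submanifold has tangent space $\mathbb R^r\times\{0\}$ at $0$;*
2. *no smooth submersion germ $\pi:(\mathbb R^{r+d},0)\to(\mathbb R^r,0)$ semiconjugates $P$ to a local diffeomorphism;*
3. *no $r$-dimensional $C^1$ submanifold attracts superexponentially.*

*Proof.* In (i) we create periodic orbits accumulating at $0$. In (ii) we place a resonance on each, and in (iii) we derive the obstructions. We use repeatedly that a sum of smooth functions supported away from $0$, the $j$-th having $C^j$ norm at most $2^{-j}$, is smooth and flat at $0$.

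(i) Choose a Euclidean norm and an invariant line or plane on which $A$ is $\pm1$ or a rotation. For a line put $f_0=A$. For a plane put $f_0(x)=\exp(|x|^2\Omega)Ax$, where $\Omega$ is linear and restricts to a quarter turn of the plane. In either case $f_0$ has disjoint periodic orbits $O_j\to0$, each lying in a curve of points of the same period $q_j$. Thus $1$ is a multiplier of $O_j$.

Modify $f_0$ near one point of $O_j$, keeping its value there and multiplying its derivative by a scalar $\lambda_j$. Take $\lambda_j<1$ for odd $j$ and $\lambda_j>1$ for even $j$. If $\lambda_j\to1$ fast enough, the resulting map $f$ is smooth, $Df(0)=A$, and $\lambda_j$ is a multiplier of $O_j$.

(ii) Pullback by $f$ acts on jets along $O_j$ and permutes the $q_j$ base points cyclically. Its $q_j$-th power has the eigenvalue $\lambda_j^k$ on $k$-jets of functions and on $(k+1)$-jets of vector fields. Indeed, if $p$ and $u$ are left and right eigenvectors for $\lambda_j$, the corresponding eigenvectors are $p^k$ and $p^{k+1}u$. By cyclicity, pullback itself has the eigenvalue $\lambda_j^{k/q_j}$ on both spaces.

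Put $b_j=\lambda_j^{k_j/q_j}$ for odd $j$ and $b_j=\lambda_j^{-k_j/q_j}$ for even $j$. If $k_j\to\infty$ fast enough, there is a flat smooth function $b$ equal to $b_j$ near $O_j$. The operators
$$\psi\mapsto\psi\circ f-b_j\psi\quad(j\text{ odd}),\qquad Z\mapsto Df\,Z-b_jZ\circ f\quad(j\text{ even})$$
are singular on these finite-dimensional jet spaces, so they are not surjective.

Choose a flat function $Y$ whose jet along each odd $O_j$ lies outside the range of the first operator, and which vanishes near the even orbits. Choose a flat vector field $X$ whose jet along each even $O_j$ lies outside the range of the second, and which vanishes near the odd orbits. Both exist because such jets can be scaled down. Fix a linear form $\ell$ and a vector $w$ with $\ell N=0$ and $\ell(w)=1$, and set
$$P(x,y)=\big(f(x)+\ell(y)X(x),\ Ny+(b(x)\ell(y)+Y(x))w\big).$$

(iii) If the graph of a smooth map $h$ were locally invariant, then $\psi=\ell\circ h$ would satisfy $\psi\circ f-b_j\psi=Y$ near $O_j$ for large odd $j$. This proves the first claim, and the third follows from Theorem 2.

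Suppose $\pi$ is as in the second claim. Then $D\pi(0)$ annihilates $\{0\}\times\mathbb R^d$, so $D_x\pi$ is invertible near $0$. Also $DP$ maps $\ker D\pi$ into $\ker D\pi$. Let $j$ be large and even. The vector $u=\sum_{i\ge0}b_j^{-i}N^iw$ satisfies $\ell(u)=1$ and $Nu+b_jw=b_ju$. Define a smooth vector field $Z$ by $(-Z(x),u)\in\ker D\pi(x,0)$. Near $O_j$ we have $P(x,0)=(f(x),0)$, and $DP(x,0)$ sends $(-Z,u)$ to $(X-Df\,Z,\ b_ju)$. Hence $X=Df\,Z-b_jZ\circ f$, a contradiction. ∎

### D. Rate of Reduction

In this subsection $\gamma$ is hyperbolic and $r\ge1$. We work in the smooth chart (1), let $V$ be a small product of closed balls, and write $\delta_n=\delta_n(S,V)=\sup|\zeta_n|$. No other submanifold of the same dimension attracts faster than $S$.

**Proposition 1.** *If $S'$ is an $r$-dimensional $C^1$ submanifold through $\xi$ and $V$ is small, then $\delta_n(S',V)\ge c\,\delta_n$ for large $n$.*

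*Proof.* Suppose $S'$ is tangent to $S$. Then it is a Lipschitz graph over $z$. If $(z_n,\zeta_n)$ ends a segment in $V$, so does $(z_n,0)$, and one of these two points is at distance at least $c|\zeta_n|$ from $S'$.

Otherwise some vector $(u,0)$ is not tangent to $S'$. For $\Lambda$ large, $(\Lambda^{-n}u,0)$ ends a segment of length $n$ in $V$. So $\delta_n(S',V)\ge c\Lambda^{-n}$, which eventually exceeds $\delta_n$. ∎

Let $e^{-a_-}$ be the largest modulus of an eigenvalue of $A$ inside the unit circle, and $e^{a_+}$ the smallest modulus outside it. Put $a_\pm=\infty$ if there is no such eigenvalue.

**Theorem 4 (Guaranteed Rate).** *For every hyperbolic orbit,*
$$\delta_n\le\exp\big(-(\kappa_0+o(1))n^2\big),\qquad \kappa_0=\frac1{2\nu\,(1/a_-+1/a_+)}.$$
*For every hyperbolic linearization there is a quadratic map for which equality holds.*

*Proof.* Fix positive numbers $a<a_-$ and $b<a_+$. Use the maximum of adapted norms on the stable and unstable spaces. In a small neighborhood $V'$ of $\xi$, interior points of a segment satisfy $|x_i|\le\max(e^{-a}|x_{i-1}|,e^{-b}|x_{i+1}|)$. Therefore
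$$|x_i|\le C\max(e^{-ai},e^{-b(n-i)}).\tag{4}$$
Since $K(V)=\{\xi\}$, compactness shows that a segment in $V$ lies in $V'$ apart from boundedly many initial and final points. So (4) holds in $V$.

Since $N^\nu=0$, equation (1) gives $|\zeta_{i+\nu}|\le C|x_i||\zeta_i|$. Hence
$$-\log|\zeta_n|\ge\frac1\nu\int_0^n\min(at,b(n-t))\,dt-O(n)=\frac{n^2}{2\nu(1/a+1/b)}-O(n).$$
Letting $a\to a_-$ and $b\to a_+$ proves the bound.

For equality, choose $w$ with $N^{\nu-1}w\ne0$. Choose a linear form $\ell$ with $\ell(N^{\nu-1}w)=1$ and $\ell(N^iw)=0$ for $i<\nu-1$. Let $E_\pm$ be an invariant line or plane on which $A$ is a similarity of ratio $e^{\pm a_\pm}$, with $E_\pm=0$ if $a_\pm=\infty$. Let $p$ be a linear form that is nonzero on each nontrivial $E_\pm$, and put
$$P(z,\zeta)=(Az,\ N\zeta+p(z)\ell(\zeta)w).$$
If $\zeta_0$ is a fixed small multiple of $w$, then $|\zeta_n|\ge c\prod_{1\le i\le n/\nu}|p(z_{i\nu-1})|$.

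Take $z_i=A^iu_-+A^{i-n}u_+$, with $(u_-,u_+)$ in a small ball of $E_-\oplus E_+$. Then $p(z_i)$ is a linear form in $(u_-,u_+)$ of norm at least $c\max(e^{-a_-i},e^{-a_+(n-i)})$, omitting the term of a trivial $E_\pm$. The mean of $\log|p(z_i)|$ over the ball is the logarithm of that norm plus a constant. Some $(u_-,u_+)$ therefore gives $|\zeta_n|\ge\exp(-\kappa_0n^2-O(n))$. ∎

For an exponentially stable orbit we can find the exponent of each individual system. Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues of $A$, and put $a_i=-\log|\lambda_i|$. By Sternberg's theorem [14], a smooth invertible contraction germ is smoothly conjugate to a polynomial map containing only resonant monomials. We may thus assume that, when the $i$-th coordinate of $z$ is given weight $a_i$, the $i$-th component of $f$ is a weighted homogeneous polynomial of weight $a_i$.

Let $v(\varphi)$ be the least weight of a monomial in the Taylor series of $\varphi$, with $v(\varphi)=\infty$ if $\varphi$ is flat. For a matrix, take the minimum over its entries. Put $B(z)=D_\zeta g(z,0)$.

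**Theorem 5 (Exact Rate).** *If $\gamma$ is exponentially stable, then the limit*
$$\kappa=\lim_{n\to\infty}\frac{-\log\delta_n}{n^2}$$
*exists and equals $\sup_{q\ge1}v(B^{(q)})/2q$. Moreover:*

1. *If $B^{(d)}$ is not flat, then $\kappa<\infty$, and $2j\kappa\in\mathbb Za_1+\dots+\mathbb Za_r$ for some $j\in\{1,\dots,d\}$.*
2. *If $B^{(d)}$ is flat, then $\kappa=\infty$. If in addition $P$ is analytic, then $\delta_n\le C\exp(-c\,2^{n/d})$.*

*Proof.* We bound $\delta_n$ from above in (i), match that bound in (ii), and treat analytic maps in (iii).

(i) Fix $q$ and a number $b<v(B^{(q)})$. Taylor's theorem gives
$$|\zeta_{n+q}|\le\big(\|B^{(q)}(z_n)\|+C|\zeta_n|\big)|\zeta_n|.$$
By (3) and Lemma 4 of Appendix B, the factor in parentheses is at most $e^{-bn}$ for large $n$, uniformly over segments. Multiplying these bounds gives
$$\liminf_{n\to\infty}\frac{-\log\delta_n}{n^2}\ge\sup_q\frac{v(B^{(q)})}{2q}.$$
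In particular $\kappa=\infty$ if $B^{(d)}$ is flat.

(ii) Suppose $B^{(d)}$ is not flat. Lemma 5 gives a number $\mu$, with $j\mu\in\sum\mathbb Za_i$ for some $j\le d$, such that
$$\limsup_{n\to\infty}\frac{-\log\delta_n}{n^2}\le\frac\mu2\le\sup_q\frac{v(B^{(q)})}{2q}.$$
Together with (i), this gives $\kappa=\mu/2$.

(iii) We use Płoski's theorem [15]. It states that a formal solution $\hat y(x)$, with $\hat y(0)=0$, of a system of analytic equations in $(x,y)$ has the form $y(x,\hat t(x))$. Here $y(x,t)$ is a convergent solution with parameters $t$, the series $\hat t$ is formal, and neither has a constant term.

In an analytic chart with $DP(0)=A\oplus N$, let $\hat h$ be the Taylor series of the function whose graph is $S$. Since $B^{(d)}$ is flat, all $(r+1)$-minors of $DP^d$ vanish formally at $(x,\hat h(x))$. Apply Płoski's theorem to these equations. The map $(x,t)\mapsto P^d(x,y(x,t))$ has rank at most $r$, and its first component has $x$-derivative $A^d$ at $0$. By the rank theorem its image lies in the graph of a convergent series $h'$. Substituting $t=\hat t(x)$ and using the invariance of $S$ gives $\hat h=h'$.

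The graph $S'$ of $h'$ is thus analytic and locally invariant, and $DP^d$ has rank $r$ along it. So at points of $S'$ the range of $DP^d$ is tangent to $S'$, and
$$\operatorname{dist}(P^dx,S')\le C\operatorname{dist}(x,S')^2.$$
All orbits in $V$ enter any given neighborhood of $\xi$ in bounded time. Iterating this inequality and applying Proposition 1 completes the proof. ∎

**Remark 1.** For saddles the limit need not exist, so stability is needed in Theorem 5. Let $n_1=2$ and $n_{j+1}=(2n_j)^2$. Let $\psi\ge0$ be a smooth sum of bumps centered at $e^{-n_j}$, of radius $e^{-n_j}/2$ and height $\exp(-n_j^{3/2})$. Consider
$$P(s,u,\zeta,\zeta')=(s/e,\ eu,\ s\zeta,\ \psi(su)\zeta+u\zeta').$$
The product $su$ is conserved. For a suitable $n=n_j-O(1)$ there is a segment with positive coordinates and $su=e^{-n_j}$. The term that passes from $\zeta$ to $\zeta'$ at time $\lfloor n/2\rfloor$ gives $\delta_n\ge\exp(-n^2/4-o(n^2))$. For $n=2n_j$, every segment has $\psi(su)\le e^{-n^3}$, so $\delta_n\le\exp(-n^2/2+O(n))$.

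## IV. Applications

### A. Deadbeat Control

Linear deadbeat feedback, as considered in [1], cancels an error only to first order. A simple closed loop of this kind is
$$P(x,y)=(\lambda x,\ x^2+xy),\qquad 0<\lambda<1.$$
Every iterate has rank two where $x\ne0$, so there is no finite-time reduction. Corollary 1 gives a smooth invariant curve $y=h(x)$. Here $B(x)=x$, so by Theorem 5 the error after $n$ cycles is $\lambda^{(1/2+o(1))n^2}$.

The Taylor coefficients of $h$ satisfy $\lambda^2h_2=1$ and $\lambda^jh_j=h_{j-1}$ for $j\ge3$, so the series diverges. Thus "smooth" cannot be replaced by "analytic" in Theorem 2.

This map is already in the partially linearized form used to prove [1, Theorem 2], where the subsystem is taken to be the plane $y=0$. That plane attracts only at the rate $\lambda^{2n}$. The invariant curve is needed to obtain a superexponential rate.

### B. Hybrid Floquet Coordinates

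Since $\Pi$ is defined on a full neighborhood of $\gamma$, any phase or Floquet coordinate of $\tilde\phi$ pulls back to $H$. For stable orbits, every such coordinate arises in this way.

**Corollary 3.** *Let $\gamma$ be asymptotically stable. Let $\Psi$ be a locally Lipschitz map from $W$ to a manifold that sends executions to orbits of a smooth flow $\psi_t$, preserving time. Then near $\gamma$ we have $\Psi=\widetilde\Psi\circ\Pi$, where $\widetilde\Psi[z,s]=\psi_s(\Psi(z,0))$.*

*Proof.* Let $x\in\Sigma$ be near $\xi$, and put $t_n=\sum_{i<n}T_0(f^i\pi x)$. By (2), the $\psi$-orbits of $\psi_{\beta(x)}\Psi(x)$ and $\Psi(\pi x,0)$ are within $C|\zeta_n|$ of each other at time $t_n=O(n)$. Both stay in a compact set, where Gronwall's inequality prevents distinct orbits from converging superexponentially. So the two points coincide. This proves the formula on $\Sigma$, and it extends along executions. ∎

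In particular, the smooth Koopman eigenfunctions of $H$ near $\gamma$ are exactly the pullbacks of those of $\tilde\phi$. For exponentially stable orbits, the existence and uniqueness theory of [16] therefore applies locally without the invertible resets assumed in [3].

## V. Discussion

Whenever a smooth hybrid system contracts superexponentially to some subsystem of dimension $r+1$, it does so to one that is smooth and exactly invariant, and the whole nearby motion projects onto a smooth flow. Near a hyperbolic orbit the error after $n$ cycles is at most $Ce^{-cn^2}$.

The criterion of Theorem 2 characterizes superexponential contraction, but it is not necessary for smoothness alone, as $P(z,\zeta)=(z,z\zeta)$ shows. We have not determined the exact rate when $\kappa=\infty$. Zeno orbits and simultaneous transitions lie outside Assumption 1.

## Appendix A: Discrete-Time Dynamical Systems

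### A. Interpolation and Pseudo-Orbits

**Lemma 1.** *Let $u_n$ be functions on a closed ball with $\|u_n\|_0\le C\theta^n$ and $\|u_n\|_{k+1}\le CL^n$. If $\theta L^k<1$, then $\sum u_n$ converges in $C^k$. In particular, the sum is smooth if $\|u_n\|_0$ is superexponentially small and each $\|u_n\|_j$ grows at most exponentially.*

*Proof.* Apply the interpolation inequality $\|u\|_k\le C\|u\|_0^{1/(k+1)}\|u\|_{k+1}^{k/(k+1)}$. ∎

**Lemma 2.** *Let $f$ and $B$ be continuous on $\mathbb R^r$, let $Q$ be compact, and let $\epsilon_i\to0$. Suppose the supremum of $\|B^{(n)}\|$ over two-sided $f$-orbits in $Q$ is superexponentially small. Then so is the supremum of $\|B_{n-1}\cdots B_0\|$ over all sequences $(x_i,B_i)_{0\le i<n}$ with*
$$\operatorname{dist}(x_i,Q)\le\epsilon_i,\qquad |x_{i+1}-f(x_i)|\le\epsilon_i,\qquad\|B_i-B(x_i)\|\le\epsilon_i.$$

*Proof.* Given $\theta>0$, choose $q$ with $\|B^{(q)}\|<\theta^q$ on two-sided orbits in $Q$. There is an $n_0$ such that any $q$ consecutive factors lying at least $n_0$ steps from both ends have a product of norm less than $\theta^q$. Otherwise a diagonal subsequence would converge to a two-sided orbit in $Q$ that violates the choice of $q$. The whole product therefore has norm at most $C_\theta\theta^n$. ∎

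### B. Normal Form

**Lemma 3.** *Let $P$ and $T$ be smooth germs at $0$, with $P(0)=0$ and $DP(0)=A\oplus N$, and let $1\le k<\infty$. There are a $C^k$ chart satisfying (1), with $f$ a $C^k$ diffeomorphism of $\mathbb R^r$, and a $C^k$ function $\beta$ satisfying (2). Under condition (a) of Theorem 2, one may take $k=\infty$, and (3) holds.*

*Proof.* We construct approximately invariant graphs in (i) and prove their convergence in (ii). Step (iii) gives the chart and $\beta$. Step (iv) treats $k=\infty$.

Put $\Lambda=2+\|A\|+2\|A^{-1}\|$ and let $0<\varepsilon\le1/(10\Lambda)$. Choose a norm on $\mathbb R^d$ with $\|N\|\le\varepsilon$, and use the maximum norm on the product. Cut off the nonlinear terms so that $P=(P_1,P_2)$ is globally defined and $P-A\oplus N$ has compact support and Lipschitz constant at most $\varepsilon$. Extend $T$ with bounded derivatives.

(i) Let $h:\mathbb R^r\to\mathbb R^d$ be $C^1$ with $\|Dh\|\le1$. Then $f_h(x)=P_1(x,h(x))$ satisfies $\|Df_h-A\|\le\varepsilon$, so it is a diffeomorphism with $\|Df_h^{\pm1}\|\le\Lambda$. The image under $P$ of the graph of $h$ is the graph of a map $\Gamma h$, where
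$$\Gamma h\circ f_h=P_2(\cdot,h(\cdot)),\qquad\|D\Gamma h\|\le2\varepsilon\Lambda\le\tfrac15.\tag{5}$$
If $P(x,y)=(x',y')$, then
$$y'-\Gamma h(x')=B_h(x,y)\,(y-h(x)),\qquad\|B_h\|\le3\varepsilon.\tag{6}$$
Here $B_h(x,y)$ is the mean of $D_yP_2-(D\Gamma h\circ P_1)D_yP_1$ over the interval from $(x,h(x))$ to $(x,y)$.

For small $\rho>0$, let $Q_n$ and $Q$ be the closed balls in $\mathbb R^r$ of radii $(1+2^{-n})\rho$ and $\rho$. Choose smooth functions $\chi_n$ with values in $[0,1]$, equal to $1$ on $Q_{n+1}$ and to $0$ outside $Q_n$, with $\|D^j\chi_n\|\le C_j(2^n/\rho)^j$. Define
$$h_0=0,\qquad E_n=\Gamma h_n-h_n,\qquad h_{n+1}=h_n+\chi_nE_n.$$
On $Q_{n+1}$ we have $h_{n+1}=\Gamma h_n$. So if $x'=f_{h_{n+1}}(x)$ lies in $Q_{n+1}$, then (6) gives
$$E_{n+1}(x')=\chi_n(x)\,B_{h_n}(x,h_{n+1}(x))\,E_n(x).\tag{7}$$
Since $E_0(x)=O(|x|^2)$, induction gives
$$\sup_{Q_n}|E_n|\le C\rho^2(3\varepsilon)^n,\qquad\|Dh_{n+1}\|\le\max(\|Dh_n\|,\tfrac15)+C\rho(6\varepsilon)^n,$$
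with $C$ independent of $\rho$. For small $\rho$ all the $h_n$ thus satisfy $\|Dh_n\|\le1$, so the construction continues. Each $h_n$ is supported in $Q_0$ and satisfies $h_n(0)=0$ and $Dh_n(0)=0$.

(ii) Differentiate the identity in (5) $j\ge2$ times. The top derivative $D^jh$ appears with the coefficient $D_yP_2-(D\Gamma h\circ P_1)D_yP_1$, whose norm is at most one. Apart from the term containing $D^j\Gamma h$, all other terms are polynomials in lower derivatives with bounded coefficients. Together with the Leibniz rule, this gives
$$\|D^jh_{n+1}\|\le\Lambda^j\|D^jh_n\|+C2^{jn}(1+\|h_n\|_{j-1})^{b_j},$$
where $b_j$ depends only on $j$. By induction on $j$,
$$\|h_n\|_j\le C_j\Lambda^{c_jn}\quad\text{for all }j,\tag{8}$$
where the exponents $c_j$ depend only on $j$. We may therefore fix $\varepsilon$ so small, in terms of $\Lambda$ and $k$, that Lemma 1 gives $h_n\to h$ in $C^{k+1}$. The limit satisfies $\Gamma h=h$ on $Q$. Put $f=f_h$.

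(iii) Let $\chi$ be a smooth function with values in $[0,1]$, supported in $Q$ and equal to $1$ near $0$. Define
$$\widehat P(x,\eta)=\big(x',\ \chi(x)(y'-\Gamma h(x'))\big),\qquad(x',y')=P(x,h(x)+\eta).$$
Near $0$ this is $P$ in the coordinates $x$ and $\eta=y-h(x)$. By (6), its orbits satisfy
$$\eta_{i+1}=\chi(x_i)B_h(x_i,h(x_i)+\eta_i)\,\eta_i,\qquad|x_{i+1}-f(x_i)|\le\varepsilon|\eta_i|.\tag{9}$$
A thin slab $\{|\eta|\le\rho'\}$ is forward invariant. On it, $\widehat P$ has Lipschitz constant at most $\Lambda^2$ and bounded derivatives of orders $1,\dots,k+1$. Express $T$ in these coordinates, and define functions of the initial point by
$$\pi_n=f^{-n}(x_n),\qquad\beta_n=\sum_{i<n}\big(T(x_i,\eta_i)-T(f^{i-n}x_n,0)\big).$$
By (9),
$$|\pi_{n+1}-\pi_n|+|\beta_{n+1}-\beta_n|\le C\Lambda^n|\eta_n|\le C(3\varepsilon\Lambda)^n.\tag{10}$$
By the chain rule, the $j$-th derivatives of $\pi_n$ and $\beta_n$ are $O(\Lambda^{c'_jn})$ for $1\le j\le k+1$, with $c_j'$ depending only on $j$. If $\varepsilon$ was chosen small enough, Lemma 1 gives $C^k$ limits $\pi$ and $\beta$ near $0$.

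We have $\pi_n\circ\widehat P=f\circ\pi_{n+1}$ and $\beta_{n+1}-\beta_n\circ\widehat P=T-T(\pi_{n+1},0)$. Also $\pi_n(x,0)=x$, $\beta_n(x,0)=0$ and $D\pi_n(0)=(I,0)$. In the limit, $(z,\zeta)=(\pi,\eta)$ is a chart in which (1) and (2) hold.

(iv) Assume (a). Carry out the construction with $k=1$. Take $\rho$ so small that the graph of $h$ over $Q$ lies in $V$ and in the region where $P$ was not modified. We show that the resulting objects are smooth.

A two-sided $f$-orbit in $Q$ lifts to a two-sided $P$-orbit in $V$. Along it, in the coordinates $(x,\eta)$, the derivative $DP$ is block triangular with diagonal blocks $Df(x)$ and $B(x)=B_h(x,h(x))$. Comparing $(r+1)$-dimensional volumes gives
$$\Lambda^{-rn}\|B^{(n)}\|\le|\det Df^n|\,\|B^{(n)}\|\le C\Lambda^{rn}s_{r+1}(DP^n).$$
Thus $f$, $B$ and $Q$ satisfy the hypothesis of Lemma 2.

Given $x_n\in Q_n$, define $x_i=f_{h_{i+1}}^{-1}(x_{i+1})$ for $i<n$, and apply (7) repeatedly. Either $E_n(x_n)=0$, or $x_i\in Q_i$ for every $i$ and
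$$|E_n(x_n)|\le C\|B_{n-1}\cdots B_0\|,\qquad B_i=B_{h_i}(x_i,h_{i+1}(x_i)).$$
Since $h_i\to h$ in $C^2$ and $Q_i$ shrinks to $Q$, Lemma 2 applies. Hence $\|h_{n+1}-h_n\|_0$ is superexponentially small. By (8) and Lemma 1, $h$ is smooth. So are $f$ and $\widehat P$, and the derivative bounds in (iii) now hold for every $j$.

If an orbit of $\widehat P$ in the slab has $\eta_n\ne0$, then $x_i\in Q$ for all $i<n$. Since $|\eta_i|\le(3\varepsilon)^i\rho'$, Lemma 2 applies to (9). It gives $|\eta_n|\le\omega_n|\eta_0|$ with $\omega_n$ superexponentially small, which is (3). The first inequality in (10) and Lemma 1 then show that $\pi$ and $\beta$ are smooth. ∎

## Appendix B: Cocycles over a Contraction

We use the notation of Theorem 5. The weighted order $v$ extends to a valuation on the fraction field $\mathbb K$ of $\mathbb R[[z]]$, with values in $\sum\mathbb Za_i$. It is preserved by composition with $f$.

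**Lemma 4.** *Let $\varphi$ be a smooth germ. For every $b<v(\varphi)$ we have $|\varphi(f^nz)|\le Ce^{-bn}$, uniformly for $z$ near $0$. For almost every such $z$, we have $-\frac1n\log|\varphi(f^nz)|\to v(\varphi)$.*

*Proof.* Composition with $f$ acts on the finite-dimensional space of weighted homogeneous polynomials of weight $w$. It is block triangular with respect to ordinary degree, and all its eigenvalues have modulus $e^{-w}$. So $\|p\circ f^n\|_0=e^{-(w+o(1))n}$ for each nonzero $p$ in this space. Taylor's theorem now gives the first claim, and also the second when $\varphi$ is flat.

Otherwise let $p$ be the part of $\varphi$ of lowest weight. By the first claim, $\varphi-p$ contributes a strictly smaller exponential. The polynomials $p\circ f^n$ have degree at most some $l$. By the Remez inequality [17], the subset of a ball on which such a polynomial is at most $t$ times its supremum, in absolute value, has measure at most $Ct^{1/l}$. Take $t=e^{-\sqrt n}$ and apply the Borel–Cantelli lemma. ∎

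**Lemma 5.** *Suppose $B^{(d)}$ is not flat. There is a real number $\mu$, with $j\mu\in\sum\mathbb Za_i$ for some $j\in\{1,\dots,d\}$, such that*
$$v(B^{(q)})\ge q\mu-O(1),\qquad\delta_n\ge\exp(-\mu n^2/2-o(n^2)).$$

*Proof.* We define $\mu$ through a companion form in (i), rescale that form in (ii), and find a slowly decaying orbit in (iii).

(i) Let $\Phi\ell=(\ell\circ f)B$ act on row vectors in $\mathbb K^d$. Build a basis from successive strings $\ell_t,\Phi\ell_t,\dots,\Phi^{s_t-1}\ell_t$. Each string starts at a coordinate vector outside the span of the earlier ones, and continues as long as the whole list stays independent.

Let $Z$ be the matrix of smooth germs with these rows. Over $\mathbb K$, the matrix $\widehat B=(Z\circ f)BZ^{-1}$ is block lower triangular. Its $t$-th diagonal block has ones on the superdiagonal, a last row $(c_{t,0},\dots,c_{t,s_t-1})$, and zeros elsewhere. Put
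$$\mu=\min_{t,i}\frac{v(c_{t,i})}{s_t-i}.\tag{11}$$

Each entry of $\widehat B^{(q)}$ is a sum over index paths of length $q$. A path splits into simple cycles and fewer than $d$ further steps. Each simple cycle has length $s_t-i$ and valuation $v(c_{t,i})$ for some $t,i$. If every $c_{t,i}$ vanished, there would be no cycles and $B^{(d)}$ would be flat. So $\mu$ is finite and $v(\widehat B^{(q)})\ge q\mu-O(1)$. The same bound follows for $B^{(q)}=(Z\circ f^q)^{-1}\widehat B^{(q)}Z$.

(ii) Choose $z$ satisfying the second claim of Lemma 4 for $\det Z$ and for all entries of $(Z\circ f)B\operatorname{adj}Z$. Put $z_n=f^n(z)$. Let $i_t$ be the least $i$ that attains (11) in block $t$, with $i_t=s_t$ if there is none. Call the index $(t,i)$ *leading* if $i\ge i_t$. At least one index is leading.

Fix a small $\theta>0$, and choose real numbers $p_{t,i}$ with
$$p_{t,i+1}-p_{t,i}=\begin{cases}\mu,&i\ge i_t,\\ \mu+\theta,&i<i_t.\end{cases}$$
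Take the numbers of each block far below those of all earlier blocks. Let $\Delta_n=\operatorname{diag}(e^{np_\alpha})$. The $(\alpha,\alpha')$ entry of $\Delta_{n+1}\widehat B(z_n)\Delta_n^{-1}$ decays at the exponential rate $v(\widehat B_{\alpha\alpha'})-p_\alpha+p_{\alpha'}$.

This rate is always at least $\mu$. It exceeds $\mu$ unless $\alpha$ and $\alpha'$ are leading indices of the same block. It equals $\mu$ for the superdiagonal entries between leading indices, and for the entries $c_{t,i_t}$. Up to sign, the product of these last two kinds of entries is the determinant of the leading part. Listing the leading indices first, we obtain
$$\Delta_{n+1}\widehat B(z_n)\Delta_n^{-1}=e^{-\mu n}\left[\begin{pmatrix}L_n&0\\0&0\end{pmatrix}+O(e^{-cn})\right],\qquad\|L_n^{\pm1}\|\le e^{o(n)}.\tag{12}$$

(iii) Start an orbit of $P$ at $(z_{n_0},\zeta_{n_0})$, with $n_0$ large, and put $w_n=\Delta_nZ(z_n)\zeta_n$. We have $\zeta_{n+1}=(B(z_n)+O(|\zeta_n|))\zeta_n$. So $w_n$ evolves by the matrix (12), with a further error $O(e^{Cn}|\zeta_n|)$ inside the bracket. By (3), this error is at most $e^{-cn}$ for all $n\ge n_0$ if $\zeta_{n_0}$ is small enough.

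Choose such a $\zeta_{n_0}\ne0$ for which $w_{n_0}$ has only leading components. By (12), the cone in which the leading components dominate is invariant, and within it $|w_{n+1}|\ge e^{-(\mu+o(1))n}|w_n|$. Hence
$$\delta_{n-n_0}\ge|\zeta_n|\ge e^{-Cn}|w_n|\ge\exp(-\mu n^2/2-o(n^2)).\qquad∎$$
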